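\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\renewcommand{\Re}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\OO}{\boldsymbol{\omega}}
\def\qed{\hfill $\square$}

\title{Global Flight Control of Axisymmetric Vehicles with Arbitrary
Lift and Drag}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the global tracking problem for an axisymmetric vehicle with
reversible thrust and arbitrary lift and drag characteristics, stall
included. From every initial state, a static feedback with gain $k$
reduces the tracking error to order $1/k$, using a mean square angular
speed of order at most $k$. For transitions through stall, no control
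achieves a better order. Along references that avoid degenerate
equilibrium attitudes, a feedforward term makes the error vanish
exponentially, again from every initial state. Apart from this term,
which is zero in steady flight, an accelerometer can replace the model
of the aerodynamic force.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a vehicle shaped as a body of revolution, such as a rocket or
an annular-wing aircraft. It produces thrust along its axis, it can be
turned at will by control torques, and it is asked to follow a given
trajectory. The usual strategy is to subtract gravity and the
aerodynamic force from the desired force, and to point the axis along
what is left. Once the body generates lift this strategy is circular,
because the aerodynamic force changes as the axis turns. The right
direction, called a {\em trim}, is then defined by an implicit
equation. This equation may have many solutions, and at stall two of
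them merge and disappear.

Pucci, Hamel, Morin and Samson~\cite{PHMS} resolved the circularity
for bodies whose lift and drag coefficients obey a particular
identity, one that rules out the merging of trims at stall. The {\em
global flight control problem} studied here is to track the trajectory
from every initial state with no such restriction. We know of no
earlier solution, even for flight at constant velocity.

Our starting point is an idea that Roza, Maggiore and
Scardovi~\cite{RMS} used to make a team of robots rendezvous in the
absence of aerodynamic forces. They never compute a desired attitude.
An outer loop supplies a desired thrust vector $\ff$. The thrust is
the projection of $\ff$ on the axis $q$, the body turns with angular
velocity proportional to $q\times\ff$, and the term $-\ff\cdot q$ is
placed in the Lyapunov function. The result is global because {\em
every} critical point of $q\mapsto\ff\cdot q$, stable or not, delivers
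the desired thrust.

We show that this mechanism survives when $\ff$ depends on $q$ through
lift and drag. Axial symmetry makes the sideways aerodynamic force a
gradient on the sphere of directions. The function $\ff\cdot q$ is
thereby replaced by a potential whose critical points are the trims,
and the same steering law climbs it. The potential bounds the effort
spent in jumping between trims. Symmetry also sorts the trims into
four ranks, in such a way that jumps only go upward, and this yields
exact tracking. Theorem~\ref{thm:main} is the main result.
Theorem~\ref{thm:lower} shows that its estimates cannot be improved
when stall has to be crossed.

\subsection{Related work}

When the aerodynamic force does not depend on attitude, Hua et
al.~\cite{Hua09} obtain asymptotic tracking on a large domain,
provided the required thrust does not vanish; see also the
survey~\cite{Hua13}. In~\cite{PHMS}, a change of thrust input reduces
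an axisymmetric vehicle to that case when the drag and lift
coefficients satisfy
\begin{equation}\label{eq:spherical}
C_D(\alpha)+C_L(\alpha)\cot\alpha=\text{constant},
\end{equation}
where $\alpha$ is the angle of attack. A model of the same kind is
used for fixed-wing aircraft in~\cite{Kai}. For planar flight,
Pucci~\cite{Pucci} observed that stall creates multiple equilibria and
can prevent perfect tracking. Theorem~\ref{thm:lower} is a
quantitative form of that observation.

Transitions between hover and cruise are commonly handled by
optimizing or inverting a nominal maneuver~\cite{Naldi,Shastry,Di}, or
by switching among controllers for separate flight
regimes~\cite{Casau}. Incremental controllers~\cite{Smeur,Tal} feed
back the measured acceleration, as ours may, and invert an approximate
aerodynamic model. None of these works gives convergence from all
initial states for general lift and drag curves.

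Global tracking with a small residual error is the easier half of the
problem. Aguiar and Hespanha~\cite{AH} achieve it for a class of
underactuated vehicles by backstepping with a small body-fixed offset,
and our proof of part (i) of Theorem~\ref{thm:main} uses an offset of
this familiar kind. An offset does not by itself prevent tumbling or
remove the residual error. Parts (ii) and (iii) address these two
points. The compactness argument in Lemma~\ref{lem:jumps} is adapted
from the treatment of broken trajectories in Morse theory~\cite{AD}.

\subsection{Organization of the paper}

Notation is fixed in Section~\ref{sec:prelims}, the vehicle is
described in Section~\ref{sec:model}, and the problem is stated in
Section~\ref{sec:problem}. Section~\ref{sec:solution} gives the
controller and Theorem~\ref{thm:main}, which is proved in
Section~\ref{sec:proof}. Section~\ref{sec:stall} contains the lower
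bound and an example, and Section~\ref{sec:conclusions} discusses
limitations. The proofs of three lemmas are deferred to the appendix.

\section{Preliminaries and notation}\label{sec:prelims}

The unit sphere of $\Re^3$ is $\Sp$, and $e_1,e_2,e_3$ are the
standard basis vectors. For $q\in\Sp$, $\Pi_q:=I-qq^\top$ is the
projection on the tangent plane, so that $(q\times f)\times q=\Pi_qf$.
The matrix of $f\mapsto\omega\times f$ is $\omega^\times$. The
gradient on $\Sp$ is $\nabla_q$. To form a Jacobian $D_q$, we extend a
function on $\Sp$ so that it is constant along rays.

We use one standard fact about gradient flows. If a $C^2$ function
$\Phi$ on $\Sp$ has only nondegenerate critical points, then each
nonconstant orbit of $q'=\nabla_q\Phi$ tends to a critical point $p_-$
in backward time and to a critical point $p_+$ in forward time. We say
that it {\em runs from $p_-$ to $p_+$}. The point $p_-$ is not a local
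maximum, and $p_+$ is not a local minimum.

The letters $C$ and $c$ stand for positive constants that may change
from line to line. Neither they nor the constants in $O(\cdot)$ depend
on the gain $k$ or on the initial state.

\section{Modeling}\label{sec:model}

Let $x$, $v$ and $\omega$ be the position, velocity and angular
velocity of the vehicle in an inertial frame. Let $R\in\mathsf{SO}(3)$
be its attitude, $q:=Re_3$ its axis, and $\omega^b:=R^\top\omega$.
With forces taken per unit mass, the equations of motion are
\begin{equation}\label{eq:model}
\begin{aligned}
\dot x&=v, & \dot v&=uq+g+F(v-w(t),q),\\
\dot R&=\omega^\times R, &
J\dot\omega^b&=\tau-\omega^b\times J\omega^b .
\end{aligned}
\end{equation}
Here $g$ is gravity, $w$ is the wind velocity, $J$ is the inertia
matrix, and $F(y,q)$ is the aerodynamic force at air velocity $y$. The
inputs are the net torque $\tau\in\Re^3$ and the thrust $u\in\Re$. As
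in~\cite{RMS}, the thrust may have either sign.

\begin{assumption}\label{ass:F}
The map $F:\Re^3\times\Sp\to\Re^3$ is $C^1$ with locally Lipschitz
derivatives, and
\begin{gather}
\|F\|+\|D_qF\|\le C(1+\|y\|)^2,\quad
\|D_yF\|\le C(1+\|y\|),\label{eq:growth}\\
F(Qy,Qq)=QF(y,q)\quad\text{for all orthogonal }Q.\label{eq:symmetry}
\end{gather}
\end{assumption}

Identity~\eqref{eq:symmetry} expresses the symmetry of a body of
revolution. Applied to the matrices $Q$ that fix both $y$ and $q$, it
shows that
\begin{equation}\label{eq:span}
F(y,q)\in\operatorname{span}\{y,q\}.
\end{equation}
The assumption holds for every model
$F=\|y\|^2\mathcal{C}(y/\|y\|,q)$ in which $\mathcal{C}$ is $C^2$ and
has this symmetry. No condition is placed on the shape of the lift and
drag curves.

A {\em flight condition} is a pair $\mu=(a,y)\in\Re^6$, where $a$ is a
desired value of $\dot v-g$ and $y$ is an air velocity. The thrust
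vector needed to realize it is $a-F(y,q)$. The part of this vector
that the actuator cannot supply is
\begin{equation}\label{eq:E}
E(\mu,q):=\Pi_q\big(a-F(y,q)\big).
\end{equation}

\begin{definition}
A {\em trim} of $\mu$ is a point $p\in\Sp$ with $E(\mu,p)=0$. It is
{\em nondegenerate} if $D_qE(\mu,p)$ is invertible on the tangent
plane at $p$. A flight condition is {\em regular} if all of its trims
are nondegenerate.\hfill$\triangle$
\end{definition}

The implicit function theorem and the compactness of $\Sp$ have the
following consequences. The regular flight conditions form an open
set. Each has finitely many trims, which are locally $C^1$ functions
of $\mu$. Over a compact set $\cK$ of regular conditions, the inverses
in the definition are uniformly bounded, distinct trims of one
condition are at least some distance $4r>0$ apart, and
\begin{equation}\label{eq:dist}
\min\{\|q-p\|: E(\mu,p)=0\}\le C\|E(\mu,q)\|
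\end{equation}
on $\cK\times\Sp$. At least one trim always exists, since
$E(\mu,\cdot)$ is a vector field on $\Sp$.

\section{Global Flight Control Problem}\label{sec:problem}

\begin{definition}
A {\em reference} is a curve $x_r:[0,\infty)\to\Re^3$ whose flight
condition
\[
\mu_r=(a_r,y_r):=(\ddot x_r-g,\ \dot x_r-w)
\]
is $C^2$ and bounded together with its first two derivatives. It is
{\em regular} if the closure of $\{\mu_r(t):t\ge0\}$ consists of
regular conditions, and {\em steady} if $\mu_r$ is
constant.\hfill$\triangle$
\end{definition}

Under~\eqref{eq:spherical} one has $\Pi_qF=-c_0\|y\|\Pi_qy$ for a
constant $c_0$, and regularity reduces to $a+c_0\|y\|y\ne0$. This is
the nonvanishing condition of~\cite{PHMS}.

In general, $(a,y)$ is regular exactly when $a$ is a regular value of
the map $(q,u)\mapsto F(y,q)+uq$. By Sard's theorem, almost all flight
conditions are regular. If $F$ is homogeneous of degree two in $y$,
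regularity is preserved by $(a,y)\mapsto(s^2Qa,sQy)$ for $s>0$ and $Q$
orthogonal. For $g\neq 0$ and constant wind, Fubini's theorem then
shows that almost every constant velocity gives a regular reference.
Hovering in still air is regular as well, since $E=-\Pi_qg$ there.

Write $\tilde x:=x-x_r$, $\tilde v:=v-\dot x_r$ and
$X:=(\tilde x,\tilde v)$.

\smallskip
\noindent{\em Global Flight Control Problem:} Given a vehicle
satisfying Assumption~\ref{ass:F}, a reference, and $\varepsilon>0$,
find a static feedback under which every solution of~\eqref{eq:model}
has bounded $u$ and $\omega$ and satisfies
$\limsup_{t\to\infty}\|X(t)\|\le\varepsilon$. If the reference is
regular, every solution must satisfy $X(t)\to0$.\hfill$\triangle$
\smallskip

One cannot ask that $X\to0$ for all references, as
Section~\ref{sec:stall} will show.

\section{Solution of the Global Flight Control Problem}
\label{sec:solution}

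Along a regular reference, the trims of $\mu_r(t)$ form finitely many
curves $q_1(t),\dots,q_N(t)$ that stay $4r$ apart. By implicit
differentiation, each $\dot q_j$ is bounded and Lipschitz. Pick a
smooth function $\chi$ equal to $1$ on $[0,r^2]$ and to $0$ on
$[4r^2,\infty)$, and define the feedforward term
\begin{equation}\label{eq:eta}
\eta(t,q):=\sum_{j=1}^N\chi\big(\|q-q_j(t)\|^2\big)\,
q_j(t)\times\dot q_j(t).
\end{equation}
Its derivative $\dot\eta$ along~\eqref{eq:model} is a function of
$(t,q,\omega)$, measurable in $t$ and smooth in $(q,\omega)$. For a
steady reference, $\eta=0$.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:F} hold, let $x_r$ be a reference, and let
$k_p,k_d>0$. Take $\eta=0$ or, if $x_r$ is regular, take $\eta$ as
in~\eqref{eq:eta}. Define
\begin{equation}\label{eq:loops}
\begin{aligned}
\ff&:=\ddot x_r-k_p\tilde x-k_d\tilde v-g-F(v-w,q),\\
\OO&:=k\,q\times\ff+\eta(t,q),
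\end{aligned}
\end{equation}
and apply the feedback
\begin{equation}\label{eq:feedback}
\begin{aligned}
u={}&\ff\cdot q,\\
\tau={}&\omega^b\times J\omega^b\\
&+JR^\top\big[\dot\eta-k^3(1+\|X\|^2)^2(\omega-\OO)\big].
\end{aligned}
\end{equation}
There are $k^\star,M,\lambda>0$ such that, for all $k\ge k^\star$,
every solution exists for all $t\ge0$, has bounded $u$ and $\omega$,
and has the following properties.
\begin{enumerate}
\item[(i)] With $z:=\omega-\OO$, for all $t\ge0$,
\[
\|X(t)\|\le Me^{-\lambda t}\Big(\|X(0)\|+\frac{\|z(0)\|}{k^4}\Big)
+\frac Mk .
\]
\item[(ii)] For all sufficiently large $t$, $|u(t)|\le M$ and
\[
\int_t^{t+1}\!\|\omega\|^2\le Mk,\qquad
\int_t^{t+1}\!\|\dot v-\ddot x_r\|^2\le\frac Mk .
\]
\item[(iii)] If $x_r$ is regular and $\eta$ is given
by~\eqref{eq:eta}, there is an index $j$ for which $X$, $q-q_j$ and
$\omega-q_j\times\dot q_j$ tend to zero exponentially.
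\end{enumerate}
In particular, the global flight control problem is always solvable.
\end{theorem}

\subsection*{Explanation of the controller}

The outer loop computes the thrust vector $\ff$ that would make the
error obey a stable linear equation, with the aerodynamic force
evaluated at the {\em current} attitude. The inner loop is that
of~\cite{RMS}, with a feedforward term and a state-dependent damping
gain. It applies the component of $\ff$ along the axis, and it turns
the axis toward $\ff$ at a rate proportional to the missing component
$E$.

Since $\ff$ moves when $q$ does, it is not obvious that this chase
ever ends. It does because $E$ is the gradient of a potential, which
the axis climbs until it is close to a trim. If that trim later
disappears, the axis jumps to another one. A jump at angular speed of
order $k$ perturbs the velocity by an amount of order $1/k$, and adds
an amount of order $k$ to $\int\|\omega\|^2$. This accounts for (i)
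and (ii). Along a regular reference no trim disappears, and the jumps
come to an end.

\begin{remark}
Part (iii) holds for all initial states, although a continuous
feedback cannot globally stabilize an attitude. There is no conflict,
because the index $j$ depends on the solution and $q_j$ may be
unstable. For the same reason, the time a solution takes to settle is
not uniform. The uniform statement is (i).
\end{remark}

\subsection*{Features of the controller}

(a) With $\eta=0$, no aerodynamic equation is solved or
differentiated. Only the current value of $F$ is needed, and an
accelerometer supplies it, since it reads $ue_3+R^\top F$. Thus (i),
(ii), and the steady case of (iii) require neither the lift and drag
curves nor the wind. These affect only how large $k$ must be.

(b) The vector $\ff$ is never normalized, so the feedback is defined
everywhere. In (iii), only the reference has to be regular. The
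vehicle may pass through stall on its way there.

(c) By (i), raising $k$ causes no peaking in $X$, and hence none in
the thrust.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Along a solution, define the commanded flight condition
\[
\mu=(a,y):=\mu_r+(-k_p\tilde x-k_d\tilde v,\ \tilde v),
\]
so that $\ff=a-F(y,q)$. Abbreviate $E:=E(\mu,q)=\Pi_q\ff$ and
$\rho:=(1+\|X\|^2)^{1/2}$. Since $\dot\omega=R\dot\omega^b$ and
$q\times\ff=q\times E$, the closed loop is
\begin{align}
\dot X&=AX-BE,\label{eq:X}\\
\dot q&=kE+(\eta+z)\times q,\label{eq:q}\\
\dot z&=-k^3\rho^4z-k\,\tfrac{d}{dt}(q\times E),\label{eq:z}
\end{align}
where
\[
A=\begin{bmatrix}0&I\\-k_pI&-k_dI\end{bmatrix},\qquad
B=\begin{bmatrix}0\\I\end{bmatrix}.
\]
The matrix $A$ is Hurwitz, and $\eta$ is bounded. We assume $k\ge1$
and enlarge $k^\star$ finitely many times.

\subsection{Lyapunov function}

The first lemma provides the function that takes the place of
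$\ff\cdot q$.

\begin{lemma}\label{lem:potential}
There is a $C^1$ function $\Phi:\Re^6\times\Sp\to\Re$ such that
$\nabla_q\Phi(\mu,q)=E(\mu,q)$.
\end{lemma}

The trims of $\mu$ are therefore the critical points of
$\Phi(\mu,\cdot)$. At a trim $p$, the matrix $D_qE(\mu,p)$ annihilates
$p$ and acts on the tangent plane as the Hessian of $\Phi(\mu,\cdot)$.
In particular it is symmetric.

The values of $\Phi$ at the trims may change order as $\mu$ varies, so
$\Phi$ alone does not prevent the axis from jumping forever. The next
lemma supplies an order that does not change.

\begin{lemma}\label{lem:rank}
To each pair $(\mu,p)$, with $\mu$ regular and $p$ a trim of $\mu$,
one can assign a rank in $\{0,1,2,3\}$ with two properties. The rank
is a locally constant function of $(\mu,p)$. If an orbit of
$q'=E(\mu,q)$ runs from $p_-$ to $p_+$, then the rank of $p_+$ is
strictly greater than that of $p_-$.
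\end{lemma}

Both lemmas are proved in the appendix.

\subsection{Coordinate transformation}

Here we prove (i). By~\eqref{eq:growth},
$\|E\|+\|D_qE\|\le C\rho^2$ and $\|D_\mu E\|\le C\rho$. Equations
\eqref{eq:X} and~\eqref{eq:q} then give $\|\dot\mu\|\le C\rho^2$ and
$\|\dot q\|\le Ck\rho^2+\|z\|$, whence
\[
\big\|\tfrac{d}{dt}(q\times E)\big\|\le C_1(k\rho^4+\rho^2\|z\|)
\]
for a constant $C_1$. If $k^2\ge2C_1$, equation~\eqref{eq:z} implies
that, wherever $z\ne0$,
\[
\tfrac{d}{dt}\|z\|\le-\tfrac12k^3\rho^4\big(\|z\|-2C_1/k\big).
\]
As $\rho\ge1$, it follows that
\begin{equation}\label{eq:zbound}
\|z(t)\|\le e^{-k^3t/2}\|z(0)\|+2C_1/k .
\end{equation}

Now shift the velocity error along the axis by setting $Y:=X+Bq/k$.
The terms in $E$ cancel between~\eqref{eq:X} and~\eqref{eq:q}, leaving
\[
\dot Y=AY+\tfrac1k\big[B\big((\eta+z)\times q\big)-ABq\big].
\]
The forcing term has norm at most $C(1+\|z\|)/k$. Choose $\lambda>0$
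with $\|e^{At}\|\le Ce^{-\lambda t}$, and let $k^3\ge4\lambda$.
Variation of constants and~\eqref{eq:zbound} give
\[
\|Y(t)\|\le Ce^{-\lambda t}\big(\|Y(0)\|+k^{-4}\|z(0)\|\big)+C/k .
\]
Since $\|X-Y\|=1/k$, estimate (i) holds on the interval of existence.
Thus $X$ and $z$ are bounded, and so are $u$ and $\omega$. The
solution therefore exists for all $t\ge0$.

\subsection{Stability analysis}

By (i) and~\eqref{eq:zbound}, each solution has a time $t_0$ after
which
\begin{equation}\label{eq:ultimate}
\|X\|+\|z\|\le C/k,\qquad \|\mu\|+\|\dot\mu\|+\|\ff\|\le C .
\end{equation}
For $t\ge t_0$ we have $|u|\le C$ and $|\Phi|\le C$, and
Lemma~\ref{lem:potential} with~\eqref{eq:q} yields
\[
\dot\Phi=E\cdot\dot q+D_\mu\Phi\,\dot\mu\ge k\|E\|^2-C .
\]
Integration gives $\int_t^{t+1}\|E\|^2\le C/k$. Part (ii) follows,
because $\|\omega\|\le k\|E\|+C$ and
$\|\dot v-\ddot x_r\|\le\|E\|+C/k$.

For (iii) we need to know that the jumps stop. This is the content of
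the last lemma, whose proof is also in the appendix.

\begin{lemma}\label{lem:jumps}
Let $\cK$ be a compact set of regular flight conditions, and let
$\delta>0$. There is $\varepsilon>0$ such that every $C^1$ curve
$(\mu,q):[0,\infty)\to\cK\times\Sp$ with
\begin{equation}\label{eq:pseudo}
\|\mu'\|\le\varepsilon,\qquad \|q'-E(\mu,q)\|\le\varepsilon
\end{equation}
satisfies $\|E(\mu(s),q(s))\|<\delta$ for all sufficiently large $s$.
\end{lemma}

Let the reference be regular, and let $\cK$ be a compact neighborhood
of the closure of $\{\mu_r(t)\}$ made of regular conditions. Let
$\delta\in(0,1)$ be a small number, restricted below independently of
$k$. For large $k$, \eqref{eq:ultimate} gives $\mu(t)\in\cK$ for
$t\ge t_0$. In the time $s=k(t-t_0)$, the pair $(\mu,q)$
satisfies~\eqref{eq:pseudo} with $C/k$ in place of $\varepsilon$. So,
for large $k$, every solution eventually satisfies
\[
m:=\|X\|+\|E\|+\|z\|\le2\delta .
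\]
We consider only such times.

Since $\|E(\mu_r,q)\|\le Cm$, inequality~\eqref{eq:dist} gives an
index $j$ with $\|q-q_j\|\le Cm$. Take $\delta$ so small that this
distance is at most $\min\{r,1/2\}$. Then $j$ is constant in time, and
$\eta=q_j\times\dot q_j$. Because $\eta\times q_j=\dot q_j$, equations
\eqref{eq:X} and~\eqref{eq:q} give
\[
\dot q=\dot q_j+kE+O(m),\qquad \dot\mu=\dot\mu_r+O(m).
\]
Let $H(t):=D_qE(\mu_r(t),q_j(t))$. This matrix is symmetric, bounded,
and Lipschitz in $t$. Differentiating $E(\mu_r,q_j)=0$, we get
$H\dot q_j+D_\mu E(\mu_r,q_j)\dot\mu_r=0$. Subtract this identity from
$\dot E=D_qE\,\dot q+D_\mu E\,\dot\mu$. The derivatives of $E$ at
$(\mu,q)$ and at $(\mu_r,q_j)$ differ by $O(m)$, so
\begin{equation}\label{eq:Edot}
\dot E=kHE+O\big(km\|E\|+m\big).
\end{equation}
Since $E\cdot q=0$, we have $|E\cdot q_j|\le\|E\|/2$, and
nondegeneracy gives $\|HE\|\ge c\|E\|$. Hence, if $\delta$ is small
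enough, for almost all $t$,
\begin{equation}\label{eq:cross}
\tfrac{d}{dt}\big(\tfrac12E^\top HE\big)\ge ck\|E\|^2-Cm\|E\| .
\end{equation}
Equation~\eqref{eq:Edot} also shows that
$\|\frac{d}{dt}(q\times E)\|\le C(k\|E\|+m)$.

Let $P$ solve $A^\top P+PA=-I$, and set
\[
W:=X^\top PX-\tfrac12E^\top HE+\tfrac1{2k}\|z\|^2 .
\]
This function need not be positive definite, but $|W|\le Cm^2$.
From~\eqref{eq:X}, \eqref{eq:z} and~\eqref{eq:cross},
\[
\begin{aligned}
\dot W\le{}&-\|X\|^2-ck\|E\|^2-k^2\|z\|^2\\
&+Cm(\|E\|+\|z\|)+Ck\|E\|\|z\| .
\end{aligned}
\]
By Young's inequality, the second line is at most
\[
\tfrac12\|X\|^2+\tfrac12k^2\|z\|^2+C(\|E\|^2+\|z\|^2).
\]
For large $k$ we conclude that $\dot W\le-m^2/6$.

As $W$ is bounded, $m$ is square integrable. For fixed $k$ it is also
Lipschitz, with some constant $L$. Hence $m\to0$ and $W\to0$. The tail
$\mathcal{I}(t):=\int_t^\infty m^2$ therefore obeys
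\[
\mathcal{I}\le6W\le Cm^2=-C\dot{\mathcal{I}},
\]
so it decays exponentially. So does $m$, since
$m^3\le3L\,\mathcal{I}$. Finally, $\|q-q_j\|\le Cm$ and
$\omega-q_j\times\dot q_j=k\,q\times E+z$. This proves (iii).\qed

\section{Transition Through Stall}\label{sec:stall}

By Theorem~\ref{thm:main}, a velocity error $\varepsilon$ can always
be obtained with a mean square angular speed of order $1/\varepsilon$.
The next result shows that this price is unavoidable when no trim can
be followed continuously. It applies to all controls, including those
that use unbounded thrust or know the reference in advance.

\begin{theorem}\label{thm:lower}
Suppose that $\mu_r(t)$ has finitely many trims for each $t\in[0,T]$,
and that no continuous curve $p:[0,T]\to\Sp$ satisfies
$E(\mu_r,p)\equiv0$. Then there is $c>0$ such that, for every
$\varepsilon\in(0,c)$, every solution of~\eqref{eq:model} with
$\|\tilde v\|\le\varepsilon$ on $[0,T]$ satisfies
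\[
\int_0^T\|\omega\|^2\,dt\ge\frac c\varepsilon .
\]
\end{theorem}

\begin{IEEEproof}
If not, there are solutions with
$\|\tilde v_n\|\le\varepsilon_n\to0$ and
$\beta_n:=\varepsilon_n\int_0^T\|\omega_n\|^2\to0$. In this proof
$q_n$ denotes the axis of the $n$th solution.
Projecting~\eqref{eq:model} removes the thrust:
\[
\Pi_{q_n}\dot{\tilde v}_n=-E\big((a_r,y_r+\tilde v_n),q_n\big).
\]
Fix $L>0$. Given $t\in[0,T]$ and large $n$, take an interval
$I_n\subset[0,T]$ of length $L\varepsilon_n$ containing $t$. By the
Cauchy--Schwarz inequality,
$\int_{I_n}\|\omega_n\|\le\sqrt{L\beta_n}\to0$. So on $I_n$ the right
side equals $-E(\mu_r(t),q_n(t))+o(1)$, uniformly in $t$. Integration
by parts bounds the integral of the left side over $I_n$ by
$2\varepsilon_n(1+\sqrt{L\beta_n})$. Dividing by $L\varepsilon_n$, we
get $\|E(\mu_r(t),q_n(t))\|\le2/L+o(1)$. As $L$ is arbitrary,
$E(\mu_r,q_n)\to0$ uniformly on $[0,T]$.

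The curves $q_n$ are equicontinuous. Otherwise, along a subsequence,
there would be intervals shrinking to a time $t_*$ whose images under
$q_n$ have diameter bounded away from zero. These images are connected
and approach the finite set of trims of $\mu_r(t_*)$, which is
impossible. By the Arzel\`a--Ascoli theorem, a subsequence converges
to a continuous curve of trims, contrary to the hypothesis.
\end{IEEEproof}

A level acceleration from hover can meet these hypotheses. Take
$g=-e_3$, $w=0$, and
\[
F(y,q)=-(1+16\cos^8\alpha)\,\|y\|\,\Pi_qy,
\]
where $\alpha$ is the angle between $y$ and $q$. This force is
dissipative and satisfies Assumption~\ref{ass:F}. Its magnitude peaks
near $\alpha=20^\circ$ and then drops, as it does for a stalling wing.
Let $\dot x_r=Ve_1$, with $V=t/4$ for $t\in[0,6]$. The trims are the
directions of $\pm(\zeta,0,1)$, where
\[
\zeta=\frac14+V^2\bigg(1+16\Big(\frac{\zeta^2}{1+\zeta^2}\Big)^4\bigg).
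\]
For each $t$ there are at most nine solutions. At $t=0$ we have
$\zeta=1/4$, and at $t=6$ we have $\zeta\ge5/2$. A continuous trim
would thus pass through $\zeta=1$ and later through $\zeta=2$. The
first event requires $V^2=3/8$ and the second $V^2<1/4$. Since $V$
increases, no continuous trim exists.

Extend $V$ to a smooth periodic function. Theorem~\ref{thm:lower} then
applies once in every period. For this reference, no control achieves
$\tilde v\to0$ with bounded $\omega$, and the relation between
velocity error and angular speed in Theorem~\ref{thm:main} is optimal
up to a constant factor.

\section{Conclusions}\label{sec:conclusions}

Projecting the desired thrust on the axis, and steering by their cross
product, controls an axisymmetric vehicle over its whole flight
envelope, whatever its lift and drag curves. Tracking is exact along
regular references, and the effort has the best possible order when a
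jump is forced. A reference that meets degenerate trims but still
admits a continuous one falls between these cases, and for it we have
proved only parts (i) and (ii) of Theorem~\ref{thm:main}.

Two hypotheses limit the result. The thrust must be reversible, since
the trim that the vehicle reaches may call for negative thrust. Axial
symmetry is what provides the potential and the ranks, so a winged
aircraft would need, in addition, a roll control that restores them.
The model also leaves out torque limits and unsteady aerodynamics.

\appendix

\subsection{Proof of Lemma~\ref{lem:potential}}

For fixed $y$, consider the $C^1$ one-form
$\vartheta_y:=F(y,q)\cdot dq$ on $\Sp$. If $y=0$, it vanishes
by~\eqref{eq:span}. If $y\ne0$, use spherical coordinates with poles
$\pm y/\|y\|$ and polar angle $\alpha$. By~\eqref{eq:span}, $\Pi_qF$
is tangent to the meridians. By~\eqref{eq:symmetry}, it is invariant
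under rotations about $y$. Away from the poles, therefore,
$\vartheta_y$ is a function of $\alpha$ times $d\alpha$, and so it is
closed. By continuity it is closed everywhere. As $\Sp$ is simply
connected, the integral in
\[
\Phi(\mu,q):=a\cdot q-\int_{e_3}^q\vartheta_y
\]
does not depend on the path. This function is $C^1$ in $(\mu,q)$
because $F$ is $C^1$, and $\nabla_q\Phi=\Pi_q(a-F)=E$.\qed

\subsection{Proof of Lemma~\ref{lem:rank}}

Let $\mu=(a,y)$ be regular. Give rank $0$ to the local minima of
$\Phi(\mu,\cdot)$ and rank $3$ to the local maxima. It remains to rank
the saddles.

If $a\times y=0$, the set of trims is invariant under the rotations
about an axis containing $a$ and $y$. Being finite, it lies on that
axis. It then consists of the minimum and the maximum, and there are
no saddles.

Suppose $a\times y\ne0$. Let $b$ be the direction of $a\times y$, and
let $n$ be the direction of the component of $a$ orthogonal to $y$.
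Then $a_n:=a\cdot n>0$. By~\eqref{eq:span}, at each $q$ there are
scalars $\kappa$ and $\sigma$ with
\[
E(\mu,q)=a+\kappa y-\sigma q .
\]
Along an orbit, the coordinates $\xi:=q\cdot b$ and $h:=q\cdot n$ thus
obey $\xi'=-\sigma\xi$ and $h'=a_n-\sigma h$. Where $h=0$ we have
$h'>0$. So no trim has $h=0$, and orbits can cross this circle only
from $h<0$ to $h>0$. Where $h\ne0$,
\begin{equation}\label{eq:ratio}
(\xi/h)'=-(a_n/h)\,(\xi/h).
\end{equation}
Hence every trim lies on the circle $\xi=0$, to which $E$ is tangent.
At a trim, the eigenvalue of the linearization transverse to this
circle is $-a_n/h$.

Give a saddle rank $1$ if $h<0$ and rank $2$ if $h>0$. The type of a
nondegenerate trim and the sign of $h$ at a saddle persist under small
changes of $\mu$, so the rank is locally constant.

Let an orbit run from $p_-$ to $p_+$. The rank increases if $p_-$ is a
minimum or $p_+$ is a maximum, so assume that both are saddles.

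If $h(p_-)>0$, the whole orbit has $h>0$. By~\eqref{eq:ratio},
$|\xi/h|$ is nonincreasing, and it tends to zero in backward time. So
the orbit lies on the circle $\xi=0$. Then $p_+$ is approached along
this circle, and it attracts in the transverse direction. Being
nondegenerate, it is a maximum, a contradiction.

If $h(p_+)<0$, the whole orbit has $h<0$. Now $|\xi/h|$ is
nondecreasing and tends to zero in forward time, so again the orbit
lies on $\xi=0$. Then $p_-$ repels in both directions and is a
minimum, a contradiction.

Therefore $p_-$ has rank $1$ and $p_+$ has rank $2$.\qed

\subsection{Proof of Lemma~\ref{lem:jumps}}

We may decrease $\delta$. By~\eqref{eq:dist} and the separation of the
trims, we can then assume that on
$\{(\mu,q)\in\cK\times\Sp:\|E\|\le\delta\}$ the trim of $\mu$ nearest
to $q$ is unique and depends continuously on $(\mu,q)$. Give each
point of this set the rank of that trim. The resulting function is
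locally constant.

Let $\gamma:=\varepsilon^{1/3}$, with $\varepsilon$ so small that
$\gamma<\delta$. Along a curve satisfying~\eqref{eq:pseudo}, and for
small $\varepsilon$,
\[
\Phi'\ge\|E\|^2-C\varepsilon\ge\gamma^2/2
\qquad\text{whenever }\|E\|\ge\gamma .
\]
As $\Phi$ is bounded on $\cK\times\Sp$, an interval on which
$\|E\|\ge\gamma$ has length at most $C/\gamma^2$. On it, $\mu$ changes
by at most $C\gamma$.

Call a compact interval a {\em jump} if $\|E\|=\gamma$ at its ends,
$\|E\|>\gamma$ in its interior, and $\|E\|\ge\delta$ somewhere in it.
A bounded time interval contains finitely many jumps, and the rank is
constant between consecutive ones. We claim that, for small
$\varepsilon$, every jump raises the rank. There are then at most
three jumps, and the lemma follows.

If the claim fails, there are $\varepsilon_n\to0$ and jumps
$(\mu_n,q_n):[0,S_n]\to\cK\times\Sp$ that do not raise the rank. We
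pass to subsequences freely. Then $\mu_n$ tends uniformly to a
constant $\mu_*\in\cK$, and $q_n(0)$ and $q_n(S_n)$ tend to trims
$p_0$ and $p_\infty$ of $\mu_*$. The rank of $p_\infty$ is at most
that of $p_0$. Surround the trims of $\mu_*$ by disjoint closed balls
on which $\|E(\mu_*,\cdot)\|\le\delta/2$.

Suppose that $q_n(s_n)$ tends to a trim $p$, and that $q_n$ leaves the
ball around $p$ after time $s_n$. Let $\bar s_n$ be the first later
time at which $q_n$ is on the boundary of the ball, and let
$q_n(\bar s_n)\to\bar q$. The point $\bar q$ is not a trim. By
Gronwall's inequality, $q_n(\bar s_n+\cdot)$ approaches the orbit of
$q'=E(\mu_*,q)$ through $\bar q$, uniformly on bounded parts of its
domain. This orbit does not meet a trim in finite time, so
$\bar s_n-s_n\to\infty$ and $S_n-\bar s_n\to\infty$. Its backward half
therefore stays in the ball, and the orbit runs from $p$ to some trim
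$\hat p$. By Lemma~\ref{lem:rank}, $\hat p$ has greater rank than $p$.
A diagonal argument gives times $\hat s_n\in[\bar s_n,S_n]$ with
$q_n(\hat s_n)\to\hat p$.

This step applies to $p_0$ with $s_n=0$, because $\|E\|$ reaches
$\delta$ during a jump. Repeat it for as long as infinitely many $q_n$
leave the ball around the latest trim. The rank rises each time, so
the process stops. The curves then remain in the last ball until time
$S_n$, and the centre of that ball is $p_\infty$. Thus $p_\infty$ has
greater rank than $p_0$, a contradiction.\qed

\end{document}
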